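\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the Anastasiou--Reinert bound\\ for the maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anastasiou and Reinert used Stein's method to bound the distance to normal of the maximum likelihood estimator in the bounded Wasserstein metric. We give a short, self-contained proof of their theorem, with the same assumptions and constants. Stein's equation and the estimates for its solution are not needed. Instead, we use Lindeberg's replacement argument with one extra, zero-biased summand, which removes the usual logarithmic loss without an induction.

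\medskip
\noindent\emph{Keywords:} Lindeberg's method; maximum likelihood estimator; normal approximation; zero bias transformation
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main result of Anastasiou and Reinert \cite[Theorem~2.1]{AR}, an explicit bound on the error in the normal approximation of the maximum likelihood estimator (MLE). The normal approximation for sums on which the bound rests is proved here as well.

We begin with the notation. The observations $\X=(X_1,\dots,X_n)$ are independent and identically distributed (i.i.d.) with density or mass function $f(x|\theta_0)$, where $\theta_0$ lies in a parameter space $\Theta\subset\mathbb{R}$. We write $l(\theta;\X)=\sum_{j=1}^n\log f(X_j|\theta)$ for the log-likelihood, $l',l'',l^{(3)}$ for its derivatives in $\theta$, $\hat\theta_n(\X)$ for its maximiser, and $i(\theta)$ for the Fisher information in one observation. Expectations are taken under $\theta_0$, and $Z\sim\mathrm{N}(0,1)$ is independent of all other random variables. The regularity conditions are those of \cite{AR}:
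\begin{itemize}
\item[(R1)] distinct parameter values give distinct densities;
\item[(R2)] $\theta\mapsto f(x|\theta)$ has three continuous derivatives, and these differentiations commute with integration over $x$;
\item[(R3)] for each $\theta_0\in\Theta$ there are $\varepsilon>0$ and a function $M$ with $\E[M(X_1)]<\infty$ such that $|\frac{\mathrm{d}^3}{\mathrm{d}\theta^3}\log f(x|\theta)|\le M(x)$ whenever $|\theta-\theta_0|<\varepsilon$ and $x$ is in the support;
\item[(R4)] $i(\theta_0)\neq0$.
\end{itemize}
By (R2), the score $l'(\theta_0;X_1)$ has mean zero and variance $i(\theta_0)$.

The asymptotic normality of $\sqrt{n\,i(\theta_0)}(\hat\theta_n(\X)-\theta_0)$ is classical; see Casella and Berger \cite{CB}. As in \cite{AR}, the error is measured by the bounded Wasserstein distance
\begin{equation}\label{dist}
d_{bW}(F,G)=\sup_{h\in H}\bigl|\E[h(F)]-\E[h(G)]\bigr|,\qquad
H=\{h:\mathbb{R}\to\mathbb{R}:\|h\|_{\Lip}+\|h\|\le1\},
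\end{equation}
where $\|h\|_{\Lip}$ is the Lipschitz constant and $\|h\|$ the supremum norm.

The proof in \cite{AR} compares the MLE with the score by Taylor expansion and then quotes a bound for sums from Reinert \cite{Reinert}. To obtain that bound, one solves Stein's equation $\psi'(w)-w\psi(w)=h(w)-\E[h(Z)]$ and shows that $\|\psi''\|\le2\|h\|_{\Lip}$. This last estimate is the technical core. Its standard proof uses integral representations of the solution and inequalities for the normal tail; see Stein \cite{Stein} and Chen \emph{et al.} \cite{CGS}. The refinements of Anastasiou and Ley \cite{AL} and Anastasiou and Gaunt \cite{AG} quote the same bound for sums, and the sharper bound for sums of Goldstein \cite{Goldstein} also depends on Stein's equation. Pinelis \cite{Pinelis} treats the MLE in the Kolmogorov distance, starting from Berry--Esseen bounds for the multivariate delta method.

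We keep the comparison with the score, but handle the sum by the method of Lindeberg \cite{Lindeberg}, which replaces the summands by normal variables one at a time. Each replacement requires three derivatives of the test function, and a Lipschitz function has only one. If both missing derivatives are taken from the normal summands, a factor $\log n$ is lost; compare the martingale bounds of R\"ollin \cite{Rollin}. For independent summands this loss is traditionally avoided by an induction; see, for example, Bolthausen \cite{Bolthausen}. Here we take one derivative from the normal summands and the other from the original summands.

The first of these is standard. For bounded measurable $u$ and $m>0$, let $P_mu(x)=\E[u(x+\sqrt m Z)]$. Differentiating the normal density shows that $P_mu$ has bounded derivatives of all orders and that $(P_mu)'(x)=\E[Zu(x+\sqrt mZ)]/\sqrt m$. Since $\E|Z|=\sqrt{2/\pi}$,
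\begin{equation}\label{gauss}
\|(P_mu)'\|\le\sqrt{\frac2\pi}\,\frac{\|u\|}{\sqrt m}.
\end{equation}
The second comes from the next lemma. It says that any i.i.d.\ sum, even a discrete one, smooths in the same way once a single summand has been changed.

\begin{lemma}\label{lem}
Let $Y_1,\dots,Y_n$ be i.i.d.\ with mean $0$, variance $1$ and $\beta=\E|Y_1|^3<\infty$, and put $S_k=Y_1+\dots+Y_k$, $S_0=0$. Let $Y^*=UV$, where $U$ is uniform on $(0,1)$, $V$ has the law $y^2\,\Prob(Y_1\in\mathrm{d}y)$, and $U,V,Y_1,\dots,Y_n$ are independent. Then $\E|Y^*|=\beta/2$, and for every bounded $u$ with a bounded continuous derivative,
\[
\bigl|\E[u'(S_{k-1}+Y^*)]\bigr|\le\frac{\|u\|}{\sqrt k},\qquad k=1,\dots,n.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\E[U]=1/2$ and $\E|V|=\beta$. For the second,
\begin{align*}
\E[u'(S_{k-1}+Y^*)]&=\E\Bigl[Y_k^2\int_0^1u'(S_{k-1}+tY_k)\,\mathrm{d}t\Bigr]
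=\E\bigl[Y_k\{u(S_k)-u(S_{k-1})\}\bigr]\\
&=\E[Y_ku(S_k)]=\frac1k\,\E[S_ku(S_k)].
\end{align*}
The third equality uses that $Y_k$ is centred and independent of $S_{k-1}$, and the fourth uses symmetry in $Y_1,\dots,Y_k$. Finally, $\E|S_k|\le\sqrt k$.
\end{proof}

The identity in this proof is due to Goldstein and Reinert \cite{GR}: $Y^*$ has the zero bias distribution of $Y_1$, and $S_{k-1}+Y^*$ has that of $S_k$. Related smoothing estimates for integer-valued variables, including the sharing of derivatives between independent summands, appear in R\"ollin and Ross \cite{RR}. The step that is new, to the best of our knowledge, is the use of $Y^*$ as a smoothing variable in Lindeberg's argument.

Section~\ref{sec:main} contains the proof, first for sums and then for the MLE. Section~\ref{sec:example} illustrates a by-product on the exponential distribution.

\section{The distance to normal for the score and for the MLE}\label{sec:main}

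\subsection{The bound for sums}

\begin{proposition}\label{prop}
In the setting of Lemma~\ref{lem}, every bounded Lipschitz function $h$ satisfies
\[
\bigl|\E[h(S_n/\sqrt n)]-\E[h(Z)]\bigr|\le\Bigl(\|h\|_{\Lip}+\frac12\|h\|\Bigr)\frac{2+\beta}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
Let $g(x)=h(x/\sqrt n)$, so that $|g'|\le\|h\|_{\Lip}/\sqrt n$ almost everywhere. We have to compare $\E[g(S_n)]$ with $P_ng(0)=\E[h(Z)]$, and we do so through the numbers
\[
a_k=\E[P_{n+1-k}\,g(S_k+Y^*)],\qquad k=0,\dots,n.
\]

\emph{Step 1: The two ends.} We have $a_n=\E[g(S_n+Y^*+Z)]$ and $a_0=\E[P_ng(Y^*+Z)]$. Also $\E|Y^*+Z|\le(2+\beta)/2$, and $\|(P_ng)'\|\le\|h\|/\sqrt n$ by \eqref{gauss}. Hence
\begin{equation}\label{ends}
\bigl|a_n-\E[g(S_n)]\bigr|\le\|h\|_{\Lip}\,\frac{2+\beta}{2\sqrt n},\qquad
\bigl|a_0-P_ng(0)\bigr|\le\|h\|\,\frac{2+\beta}{2\sqrt n}.
\end{equation}

\emph{Step 2: The replacements.} Fix $1\le k\le n$, and put
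\[
v=P_{n+1-k}\,g,\qquad F(x)=\E[v(x+S_{k-1}+Y^*)].
\]
Then $a_k=\E[F(Y_k)]$ and, because $P_{m+1}=P_1P_m$, also $a_{k-1}=\E[F(Z)]$. Apply Lemma~\ref{lem} with $u=v''(x+\cdot)$, and then \eqref{gauss} to $v''=(P_{n+1-k}\,g')'$. This gives
\begin{equation}\label{third}
\|F'''\|\le\frac{\|v''\|}{\sqrt k}\le\sqrt{\frac2\pi}\,\frac{\|h\|_{\Lip}}{\sqrt n}\,\frac1{\sqrt{k(n+1-k)}}.
\end{equation}
The first two moments of $Y_k$ and $Z$ agree and $\E|Z|^3\le2$, so Taylor expansion of $F$ about $0$ yields
\[
|a_k-a_{k-1}|\le\frac{2+\beta}{6}\,\|F'''\|.
\]
Since $t(n-t)\le k(n+1-k)$ for $k-1\le t\le k$,
\[
\sum_{k=1}^n\frac1{\sqrt{k(n+1-k)}}\le\int_0^n\frac{\mathrm{d}t}{\sqrt{t(n-t)}}=\pi .
\]
Summing over $k$ and using $\sqrt{2\pi}<3$, we obtain
\[
|a_n-a_0|\le\|h\|_{\Lip}\,\frac{2+\beta}{2\sqrt n}.
\]
Adding the two bounds in \eqref{ends} completes the proof.
\end{proof}

\subsection{The bound for the MLE}

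Given $\varepsilon>0$, we abbreviate
\begin{gather*}
\Delta=\hat\theta_n(\X)-\theta_0,\qquad
R_2=\Delta\bigl(l''(\theta_0;\X)+n\,i(\theta_0)\bigr),\\
L=\sup_{\theta\in\Theta:\,|\theta-\theta_0|\le\varepsilon}\bigl|l^{(3)}(\theta;\X)\bigr|,\qquad
\beta=\frac{\E|l'(\theta_0;X_1)|^3}{[i(\theta_0)]^{3/2}}.
\end{gather*}
A conditional expectation given a null event is read as zero.

\begin{theorem}[Anastasiou and Reinert \cite{AR}]\label{thm}
Suppose that \textup{(R1)--(R4)} hold, that there is a unique MLE, and that $\beta$ and $\E[\Delta^4]$ are finite. Take $\varepsilon>0$ as in \textup{(R3)}, with $(\theta_0-\varepsilon,\theta_0+\varepsilon)\subset\Theta$. Then
\begin{align*}
d_{bW}\bigl(\sqrt{n\,i(\theta_0)}\,\Delta,\,Z\bigr)
&\le\frac{2+\beta}{\sqrt n}+\frac{2\,\E[\Delta^2]}{\varepsilon^2}\\
&\quad+\frac1{\sqrt{n\,i(\theta_0)}}\Bigl\{\E\bigl[\,|R_2|\bigm||\Delta|\le\varepsilon\bigr]
+\frac12\Bigl(\E\bigl[L^2\bigm||\Delta|\le\varepsilon\bigr]\Bigr)^{1/2}\bigl(\E[\Delta^4]\bigr)^{1/2}\Bigr\}.
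\end{align*}
\end{theorem}

\begin{proof}
Put $s=\sqrt{n\,i(\theta_0)}$ and $W=l'(\theta_0;\X)/s$. On the event $B=\{|\Delta|<\varepsilon\}$ the MLE is an interior maximum, so for some $\theta^*$ between $\theta_0$ and $\hat\theta_n(\X)$,
\[
0=l'(\hat\theta_n(\X);\X)=sW+\Delta\,l''(\theta_0;\X)+\tfrac12\Delta^2\,l^{(3)}(\theta^*;\X).
\]
As $\Delta\,l''(\theta_0;\X)=R_2-s^2\Delta$, it follows that $|s\Delta-W|\le(|R_2|+\frac12L\Delta^2)/s$ on $B$. Outside $B$ we use $|h(s\Delta)-h(W)|\le2\|h\|$. Moreover, $W=S_n/\sqrt n$ with $Y_j=l'(\theta_0;X_j)/\sqrt{i(\theta_0)}$. Proposition~\ref{prop} therefore gives, for $h\in H$,
\begin{equation}\label{key}
\begin{split}
\bigl|\E[h(s\Delta)]-\E[h(Z)]\bigr|
&\le\Bigl(\|h\|_{\Lip}+\frac12\|h\|\Bigr)\frac{2+\beta}{\sqrt n}+2\|h\|\,\Prob(B^c)\\
&\quad+\frac{\|h\|_{\Lip}}{s}\,\E\bigl[(|R_2|+\tfrac12L\Delta^2)\ind_B\bigr].
\end{split}
\end{equation}
By the Markov and Cauchy--Schwarz inequalities,
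\[
\Prob(B^c)\le\frac{\E[\Delta^2]}{\varepsilon^2},\qquad
\E[L\Delta^2\ind_B]\le\bigl(\E[L^2\ind_B]\bigr)^{1/2}\bigl(\E[\Delta^4]\bigr)^{1/2}.
\]
Every random variable $\xi\ge0$ satisfies $\E[\xi\ind_B]\le\E[\xi\ind_{\{|\Delta|\le\varepsilon\}}]\le\E[\xi\mid|\Delta|\le\varepsilon]$. Taking $\xi=|R_2|$ and $\xi=L^2$, and recalling that $\|h\|_{\Lip}+\|h\|\le1$, we obtain the theorem.
\end{proof}

\begin{remark}
(1) Conditioning enters only in the last step, to put the bound in its original form. The monotonicity lemma for conditional expectations \cite[Lemma~2.1]{AR} is thus not required.

(2) The right-hand side of \eqref{key} is linear in $(\|h\|_{\Lip},\|h\|)$. Maximising it over $H$ gives a slightly stronger result, which needs no fourth moment:
\begin{equation}\label{max}
d_{bW}(s\Delta,Z)\le\max\Bigl\{\frac{2+\beta}{\sqrt n}+\frac1s\,\E\bigl[(|R_2|+\tfrac12L\Delta^2)\ind_B\bigr],\ \ \frac{2+\beta}{2\sqrt n}+2\,\Prob(B^c)\Bigr\}.
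\end{equation}
\end{remark}

\section{Example: The exponential distribution}\label{sec:example}

Let $f(x|\theta)=\theta\mathrm{e}^{-\theta x}$ for $x,\theta>0$, and let $n\ge3$. Here $\hat\theta_n(\X)=1/\bar X$, $i(\theta_0)=\theta_0^{-2}$, $R_2=0$ and $\beta=\E|1-\theta_0X_1|^3=12/\mathrm{e}-2$. For $\varepsilon=\theta_0/2$, the calculations in \cite{AR} give
\[
L=\frac{16n}{\theta_0^3},\qquad \E[\Delta^2]=\frac{(n+2)\theta_0^2}{(n-1)(n-2)}.
\]
Bounding both entries of the maximum in \eqref{max}, with $\ind_B\le1$ in the first and Markov's inequality in the second, we find
\[
d_{bW}\bigl(\sqrt{n\,i(\theta_0)}\,\Delta,\,Z\bigr)\le\frac{12}{\mathrm{e}\sqrt n}+\frac{8\sqrt n\,(n+2)}{(n-1)(n-2)}.
\]
The corresponding bound in \cite{AR} has the additional term $8(n+2)/\{(n-1)(n-2)\}$.

\begin{remarks}
The supremum norm enters Proposition~\ref{prop} only through the second inequality in \eqref{ends}. Using $\|(P_ng)'\|\le\|h\|_{\Lip}/\sqrt n$ there instead gives the bound $\frac32\|h\|_{\Lip}(2+\beta)/\sqrt n$. Hence the argument also yields the rate $n^{-1/2}$ for sums in the ordinary Wasserstein distance, although in that distance Stein's method gives smaller constants \cite{Reinert,Goldstein}. For the distance \eqref{dist}, in which Theorem~\ref{thm} is stated, the constants of \cite{AR} are recovered in full.
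\end{remarks}

\end{document}
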